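\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbf F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\soc}{soc}

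\begin{document}

\title{Large minimal invariable generating sets in the finite classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $m(G)$ and $m_I(G)$ for the maximal sizes of a minimal generating set and of a minimal invariable generating set of a finite group $G$. We find the asymptotic value of $m_I(G)$, uniformly in $q$, when $G$ is $\PGL_n(q)$, $\PGU_n(q)$, $\PSp_n(q)$ or $\mathrm P\Omega^\epsilon_n(q)$. We deduce that the inequality $m_I(G)\leq m(G)$, about which Garzoni and Lucchini asked, fails for infinitely many simple groups. We also show that $m_I(G)=O(\log|G|)$ for all finite groups, and that $m_I(G)=O(n)$ for all permutation groups of degree $n$.
\end{abstract}

\maketitle

\section{Introduction}

A set of conjugacy classes of a finite group $G$ generates $G$ \emph{invariably} if every choice of representatives, one from each class, generates $G$. Such a set is a \emph{MIG-set} if it is minimal with this property, and $m_I(G)$ is the maximal size of a MIG-set. The corresponding number for ordinary generation is $m(G)$.

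Garzoni and Gill \cite{GG} proved that $m_I(S_n)\sim n/2$. We treat the classical groups. Let $S$ be a finite simple classical group over $\F_q$, where $q=p^f$, with natural module $V$ of dimension $n$. Let $\widehat S$ be the projective similarity group of $V$, and define $\kappa$ as follows.
\[
\begin{array}{c|ccccc}
S&\PSL_n(q)&\PSU_n(q)&\PSp_n(q)&\mathrm P\Omega^\epsilon_n(q),\ q\text{ even}&\mathrm P\Omega^\epsilon_n(q),\ q\text{ odd}\\ \hline
\kappa&1/2&1&3/4&1&3/2
\end{array}
\]

\begin{theorem}\label{t: main}
Let $G=S$ or, in the linear and unitary cases, let $S\leq G\leq\widehat S$. Put $d=|\widehat S:G|$. Then, as $n\to\infty$ and uniformly in $q$,
\[
\kappa n+\omega(f)-O\left(\frac n{\log n}\right)\leq m_I(G)\leq \kappa n+\omega(f)+d\cdot o(n),
\]
where $\omega(f)$ is the number of primes dividing $f$.
\end{theorem}

Thus $m_I(G)=\kappa n+\omega(f)+o(n)$ whenever $d$ is bounded. This covers $\PGL_n(q)$, $\PGU_n(q)$, $\PSp_n(q)$ and $\mathrm P\Omega_n^\epsilon(q)$ for all $q$, and all simple classical groups over a fixed field.

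Garzoni and Lucchini \cite{GarLuc} asked whether $m_I(G)\leq m(G)$ always holds. It does for soluble groups \cite{GarLuc} and for symmetric groups \cite{GG}. The last entry in the table leads to a negative answer, even among simple groups.

\begin{corollary}\label{c: main}
If $n$ is a sufficiently large prime, $p$ is an odd prime and $G=\Omega_n(p)$, then $m_I(G)>m(G)$. In fact $m_I(G)\geq(\frac98-o(1))\,m(G)$.
\end{corollary}

So upper bounds for $m(G)$ do not automatically apply to $m_I(G)$. Nevertheless, the two basic ones survive up to a constant factor.

\begin{theorem}\label{t: general}
There is an absolute constant $c$ such that $m_I(G)\leq c\log|G|$ for every finite group $G$, and $m_I(G)\leq cn$ for every $G\leq S_n$.
\end{theorem}

\subsection{Methods of proof}

As in \cite{GarLuc}, call maximal subgroups $M_1,\dots,M_t$ of $G$ \emph{independent} if there are $x_1,\dots,x_t\in G$ such that $x_i$ has a conjugate in $M_j$ precisely when $i\neq j$. Let $\iota(G)$ be the largest possible $t$. The next lemma is immediate from the definitions.

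\begin{lemma}\label{l: basic}
\begin{itemize}
\item[(a)] We have $m_I(G)\leq\iota(G)$.
\item[(b)] No two of $t$ independent subgroups meet the same classes of $G$, and each has at least $t-1$ conjugacy classes of cyclic subgroups.
\item[(c)] Suppose that the classes of the elements of $\cX\subseteq G$ generate $G$ invariably. Call $x\in\cX$ \emph{indispensable} if some proper subgroup contains a conjugate of every other element of $\cX$. Then $\cX$ has at most $m_I(G)$ indispensable elements.
\end{itemize}
\end{lemma}

\noindent{\bf The lower bound.} In the linear case, the \emph{type} of a non-zero subspace of dimension at most $n/2$ is its dimension. In the other cases, a \emph{type} is an isometry class either of non-zero totally singular subspaces, or of non-zero non-degenerate subspaces of dimension at most $n/2$. There are $\kappa n+O(1)$ types. An element \emph{avoids} a type if it fixes no subspace of that type. We show that almost all types can be avoided one at a time.

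\begin{proposition}\label{p: types}
There exist a subset $\cX$ of $S$ and a set $\cR$ of types such that:
\begin{enumerate}
\item every type is avoided by some element of $\cX$;
\item each type in $\cR$ is avoided by exactly one element of $\cX$, and no element of $\cX$ avoids two types in $\cR$;
\item $|\cR|\geq\kappa n-O(\sqrt n\log n)$.
\end{enumerate}
\end{proposition}

For linear groups this follows directly from the partitions constructed in \cite{GG}. A form creates two new difficulties. First, the dimensions of the totally singular subspaces fixed by a semisimple element form a symmetric set, so these types are avoided in pairs. We separate the pairs by moving the centre of symmetry. Second, in an orthogonal group we have to avoid just one of the two non-degenerate types of a given dimension.

\vspace{3pt}
\noindent{\bf The upper bound.} Here we must show that irreducible subgroups contribute little. We use the Aschbacher classes $\cC_1,\dots,\cC_8,\cS$ as defined in \cite{KL}.

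\begin{proposition}\label{p: upper}
Let $A$ be almost simple with socle $S$, and put $d=|\widehat S:\widehat S\cap A|$. An independent family of core-free maximal subgroups of $A$, none of them in $\cC_1$, has at most $\omega(f)+d\cdot o(n)$ members.
\end{proposition}

The bounds of Guralnick--Larsen--Tiep \cite{GLT} and H\"as\"a \cite{Hasa} for the number of classes of maximal subgroups exceed $n^5$, so they do not suffice. We follow their division into cases, but we count the modules of dimension exactly $n$, and in cross characteristic we mostly use Lemma~\ref{l: basic}(b) instead of counting. The latter idea comes from \cite{GG}.

We have not been able to remove the factor $d$.

\begin{question}
Is $m_I(S)=\kappa n+\omega(f)+o(n)$ also for $\PSL_n(q)$ and $\PSU_n(q)$ when $\gcd(n,q\mp1)$ is unbounded?
\end{question}

\subsection{Context}

Invariable generation goes back to Dixon's work on Galois groups \cite{Dix}: Frobenius elements are only defined up to conjugacy. Kantor, Lubotzky and Shalev \cite{KLS} showed that a finite group $G$ has \emph{some} invariable generating set of size at most $\log|G|$. Theorem~\ref{t: general} says that \emph{every} invariable generating set contains one of size at most $c\log|G|$. Elementary abelian $2$-groups show that both bounds in that theorem have the right order of magnitude.

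For groups of Lie type, Harper \cite{Har} bounded $m(G)$ by $\omega(f)$ plus a polynomial in the rank. Corollary~\ref{c: main} needs a linear bound with a constant below $3/2$, which we prove for the groups concerned. The main step is a variant, for isometries, of the bound $2n-1$ for irredundant generating sets of the algebra of $n\times n$ matrices. That bound is due to Blumenthal and First \cite{BF}, following work of Laffey.

\subsection{Structure of the paper and notation}

The two halves of Theorem~\ref{t: main} occupy \S\ref{s: lower} and \S\ref{s: upper}. Corollary~\ref{c: main} is proved in \S\ref{s: compare}, and Theorem~\ref{t: general} in \S\ref{s: general}. All three depend on the classification of finite simple groups.

In \S\ref{s: lower}--\S\ref{s: compare} we assume that $n$ is large, and we describe elements of $G$ by matrices. Logarithms have base $2$. A \emph{partial sum} of a partition is a sum of some of its parts, possibly none.

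\section{The lower bound}\label{s: lower}

We start with two combinatorial lemmas. We then turn partitions into matrices in order to prove Proposition~\ref{p: types}, and at the end we exclude the irreducible subgroups. The first lemma restates the proposition on partitions in \cite[\S1.1]{GG}.

\begin{lemma}[Garzoni--Gill]\label{l: GG}
For $T\geq5$ there is a set $X_T$ of more than $T/2-\log T$ partitions of $T$ with the following properties. No integer in $[1,T-1]$ is a partial sum of all of them. For each $\mu\in X_T$ there is an integer $i_\mu\in[1,T/2]$ which is a partial sum of every member of $X_T$ except $\mu$.
\end{lemma}

Let $B_T$ be the set of integers in $[0,T]$ which are not of the form $i_\mu$ or $T-i_\mu$. Then $|B_T|=O(\log T)$, and the only integers in $[0,T]\setminus B_T$ which are not partial sums of $\mu$ are $i_\mu$ and $T-i_\mu$.

Fix a large integer constant $C$. Call $i$ \emph{regular} if $C\leq i\leq n/2-C$ and $|i-n/3|\geq C$. Fix a set $\cA$ of $O(\log n)$ even integers which contains every even residue modulo $8$ in $[n/6,n/6+8]$, and also in $[u,1.01u]$ for each real $u\in[C/10,n]$.

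\begin{lemma}\label{l: chain}
Let $i$ be regular. There exist $\alpha\in\cA$, with any prescribed even residue modulo $8$, a partition $(c_1,\dots,c_a)$ of $i-\alpha$, and a partition $(\ell_1,\dots,\ell_b)$ of $n-i-\alpha$, such that:
\begin{enumerate}
\item $\alpha<c_j<2\alpha-50$ and $i<\ell_j<i+\alpha-50$ for all $j$, and each partition has at most one part not divisible by $8$;
\item every integer in $[1,n/2]\setminus\{\alpha,i\}$ equals $s+e$, where $0<e<\alpha$ and $s$ is a partial sum of $(\alpha,c_1,\dots,c_a,\ell_1,\dots,\ell_b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find $\alpha,a,b$ with
\begin{equation}\label{e: means}
\alpha+100\leq\frac{i-\alpha}a\leq2\alpha-100,\qquad i+100\leq\frac{n-i-\alpha}b\leq i+\alpha-100.
\end{equation}
For large $\alpha$, a suitable $a$ exists if $i/\alpha\in[2.05,2.95]\cup[3.05,\infty)$. With $\rho=n-(b+1)i$, the second condition reads $100\leq(\rho-\alpha)/b\leq\alpha-100$. Write $\alpha\approx u$ for $\alpha\in[u,1.01u]$.
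\begin{itemize}
\item If $i\leq n/100$, take $\alpha\approx0.4i$ and $b=\lfloor(n-i-\alpha)/(1.2i)\rfloor$.
\item If $n/100<i<n/3$, take the largest $b\geq2$ with $\rho\geq i/10$, or $b=2$ if there is none. Then $b<100$ and $3C\leq\rho<1.1i$. Both $\alpha\approx0.35\rho$ and $\alpha\approx0.42\rho$ satisfy the second condition and give $i/\alpha>2.1$. At most one of them gives $i/\alpha\in[2.95,3.05]$.
\item If $n/3<i<0.4n$, take $\alpha\in[n/6,n/6+8]$ and $a=b=1$.
\item If $i\geq0.4n$, take $b=1$ and $\alpha\approx0.6\rho$. Then $i/\alpha>3.2$.
\end{itemize}
Choose the parts within $16$ of the means in \eqref{e: means}, subject to the divisibility condition, with $c_1>c_2$ if $a\geq2$, and with $\ell_1>\ell_2$ if $b\geq2$. Then (1) holds.

Say that an interval is \emph{filled} if its endpoints are partial sums and consecutive partial sums in it differ by less than $\alpha$. We introduce the parts in order, writing $t$ for the current total. After $\alpha,c_1$ the interval $[\alpha,t-\alpha]$ is filled. This persists when we add a part smaller than $t-\alpha$, and every later $c_j$ is such a part. So $[\alpha,i-\alpha]$ is filled using $\alpha,c_1,\dots,c_a$.

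After adding $\ell_1$, the interval $[i,t-i]=[i,\ell_1]$ is filled. After adding $\ell_2$, the new interval $[i,t-i]$ is filled by the partial sums in
\[
[i,\ell_1],\quad \ell_2+[\alpha,i-\alpha],\quad\{\ell_1+i-\alpha\},\quad\ell_2+[i,\ell_1].
\]
Each later part satisfies $\ell_j+i-(t-i)<\alpha$, so the property persists. Finally $t=n-\alpha$. Hence the open intervals $(s,s+\alpha)$ cover $(0,\alpha)$, $(\alpha,i)$ and $(i,n-i)$, which gives (2).
\end{proof}

\subsection{Blocks}

Let $F$ be the field of scalars of $V$, so $F=\F_{q^2}$ in the unitary case and $F=\F_q$ otherwise. Let $f'$ be the product of the prime divisors of $f$ exceeding $n$, and write $q=q_0^{f'}$. For $r\mid f'$, let $F_r$ be the subfield with $[F:F_r]=f'/r$.

Irreducible polynomials of degree at most $n$ over $F_r$ remain irreducible over $F$. As $f'$ is odd, extension of scalars gives a bijection between isometry classes of non-degenerate spaces over $F_1$ and over $F$. We fix an $F_1$-structure on $V$. \emph{Unless we say otherwise, all our matrices are written over $F_1$.}

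A \emph{Singer element} of $\SL_c(Q)$ is an irreducible element of order $(Q^c-1)/(Q-1)$. If $c\geq3$, an eigenvalue $\lambda$ has order greater than $Q^{c/2}+1$, and so
\begin{equation}\label{e: singer}
\F_p(\lambda)=\F_{Q^c},\text{ and $\lambda^{-1}$ is not a Galois conjugate of $\lambda$ over $\F_p$.}
\end{equation}
Our elements are orthogonal sums of an identity map and of the following \emph{blocks}. Each block lies in the relevant group $\SL$, $\SU$, $\Sp$ or $\Omega$.
\begin{itemize}
\item A \emph{hyperbolic block} acts on $U\oplus U^*$, with both summands totally singular, and induces a Singer element on $U$. In the linear case we omit $U^*$.
\item An \emph{elliptic block} is an irreducible element of odd prime order in $\Sp_c(q_0)$, $\Omega_c^-(q_0)$, or $\SU_c(q_0)$ with $c$ odd. These exist for $c\geq8$ by Zsigmondy's theorem.
\item A \emph{unipotent block} is a single Jordan block in $\SU_c(q_0)$, $\Sp_c(q_0)$, or $\Omega_c(q_0)$ with $cq$ odd.
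\item A \emph{mixed block} is an element $su\in\GU_e(q_0^2)\cap\Omega^-_{4e}(q_0)$ with $e\geq3$ odd. Here $s$ is a scalar of odd prime order and $u$ is regular unipotent. It is indecomposable, and fixes totally singular subspaces of dimensions $0,4,\dots,2e-2$.
\end{itemize}

A non-degenerate space of dimension $e$ has non-degenerate subspaces of every isometry class of dimension less than $e$. It also has totally singular subspaces of every dimension up to $e/2-1$. It follows that each of the next three kinds of element avoids only $O(1)$ types. Each is the identity on a complement to the blocks listed.
\begin{itemize}
\item[(E1)] One hyperbolic or elliptic block of bounded dimension.
\item[(E2)] One hyperbolic block of dimension in $(n/2+C,n/2+C+2]$.
\item[(E3)] Two hyperbolic blocks of the same dimension, lying in $(n/3+C,n/3+C+2]$.
\end{itemize}
For symplectic and orthogonal groups we need a fourth kind.
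\begin{itemize}
\item[(E4)] Take one or two elliptic blocks and, if $V$ is orthogonal with $q$ odd, one or two unipotent blocks, all of dimension in $(C,2C)$. Choose them so that the remaining space is hyperbolic. Fill that space with hyperbolic blocks of dimensions $2C$ and $2C+2$, using each at least $C+1$ times.
\end{itemize}
Sums of the hyperbolic blocks in (E4) realize every even dimension between $O(1)$ and $n-O(1)$, and sums of the other blocks realize every Witt class. So (E4) too avoids only $O(1)$ types.

\begin{lemma}\label{l: sign}
Let $V$ be orthogonal, and let $\tau$ be a non-degenerate type of regular dimension $i$. There is an element of $\Omega(V)$ which avoids $\tau$, and for which every other avoided type is either non-degenerate of dimension in $\cA$, or totally singular of dimension greater than $n/2-5$.
\end{lemma}

\begin{proof}
Let $W$ be a non-degenerate $i$-space whose type is not $\tau$. Call a space \emph{negative} if it has even dimension and minus type. For $\alpha$ as in Lemma~\ref{l: chain}, write
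\[
W=E\perp W_1,\qquad W^\perp=E'\perp W_2,
\]
where $E$ and $E'$ are isometric of dimension $\alpha$. We take $E$ negative if both $W$ and $W^\perp$ are negative, and hyperbolic otherwise. Then at most one of $E',W_1,W_2$ is negative. If there is one, we choose $\alpha$ modulo $8$ so that its dimension is $4$ modulo $8$.

Split $W_1$ and $W_2$ orthogonally into pieces of dimensions $c_j$ and $\ell_j$ respectively, so that the pieces of dimension divisible by $8$ are hyperbolic. Let $x$ be trivial on $E$. On $E'$, and on each piece, let $x$ be a hyperbolic, mixed or unipotent block, according as that space is hyperbolic, negative or of odd dimension.

We claim that a non-degenerate invariant subspace $Y$ is isometric to the orthogonal sum of a subspace of $E$ and some of the blocks. We may treat separately the components of $x$ belonging to different irreducible polynomials, taken together with their duals. For hyperbolic blocks the claim follows from \eqref{e: singer}, and for the mixed block from indecomposability. If unipotent blocks occur, then $q$ is odd and there are at most two, of different sizes. For each odd block size, the quadratic form on the multiplicity space is an invariant which is additive in orthogonal sums, and these forms determine the isometry class \cite{Wall}. The claim follows.

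Suppose that $\dim Y=i$. The blocks involved have total dimension in $[i-\alpha,i]$. Since $\ell_j>i$ and $c_j>\alpha$, they are all the pieces of $W_1$, with or without $E'$. So $Y$ is isometric to $E\perp W_1$ or $E'\perp W_1$, and hence to $W$. Thus $x$ avoids $\tau$.

On the other hand $x$ fixes $W$. By Lemma~\ref{l: chain}(2), it fixes subspaces of both non-degenerate types in each possible dimension in $[1,n/2]\setminus\{\alpha,i\}$, because $E$ contains both types in dimension $e$.

Finally, $x$ fixes totally singular subspaces of $E\perp E'$ of every dimension up to $\alpha$ if $E$ is hyperbolic, and up to $\alpha-3$ otherwise. A further block of dimension $c$ fixes a totally singular subspace of dimension $c/2$, $(c-1)/2$ or $c/2-2$. By Lemma~\ref{l: chain}(1), $c+50$ is less than the total dimension preceding that block. So no gap appears as the blocks are added, and all dimensions up to $n/2-5$ occur.
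\end{proof}

\subsection{Proof of Proposition~\ref{p: types}}

We start with the set of all types and \emph{discard} $O(\sqrt n\log n)$ of them. The rest form $\cR$.

In the linear case take, for each $\mu\in X_n$, the direct sum of Singer elements whose dimensions are the parts of $\mu$. Its invariant subspaces have as dimensions the partial sums of $\mu$, so it suffices to discard $B_n$. From now on $V$ has a form.

\vspace{3pt}
\noindent{\bf Non-degenerate types.} In the unitary case take, for each $\mu\in X_n$, a sum of unipotent blocks whose dimensions are the parts of $\mu$. In the symplectic case do the same for $\mu\in X_{n/2}$, doubling the parts. These elements lie in Borel subgroups, so they avoid no totally singular type. By the Krull--Schmidt theorem, the dimensions of their non-degenerate invariant subspaces are exactly the sums of block dimensions. Discard the non-degenerate types of dimension in $B_n$ or $2B_{n/2}$, respectively.

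In the orthogonal case, take one element from Lemma~\ref{l: sign} for each type of regular dimension, and discard the exceptional types named there. Add elements (E2), (E3) and (E4), and discard all types that they avoid. These include the non-degenerate types of dimension greater than $n/2-C$, within $C$ of $n/3$, and less than $C$, respectively.

In all cases, (1) and (2) now hold for non-degenerate types, and no remaining totally singular type has been avoided.

\vspace{3pt}
\noindent{\bf Totally singular types.} Put $h=\lfloor\sqrt n\rfloor$ and $w=\lfloor n/2\rfloor-2h$. For $w\leq T\leq w+h$ write $V=H\perp Z$, with $H$ hyperbolic of dimension $2T$. Fix an element acting on $Z$ as a sum of six or seven elliptic blocks of distinct dimensions and, if $V$ is orthogonal with $q$ odd, the identity on an anisotropic space of dimension $1$ or $2$. These choices allow us to match the dimension and isometry class of $Z$. Consider single blocks and pairs of blocks, with or without a fixed non-degenerate line. We see that every Witt class is represented by three invariant non-degenerate subspaces of $Z$ of distinct dimensions.

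For a partition $\mu$ of $T$, let $x(T,\mu)$ act in this way on $Z$, and on $H$ as a sum of hyperbolic blocks whose dimensions are twice the parts of $\mu$. This element is semisimple. The dimensions of its totally singular invariant subspaces are exactly the partial sums of $\mu$. Indeed, such a subspace contains at most half of the composition factors belonging to each self-dual polynomial or dual pair of polynomials. Moreover, the Witt index of the fixed space is the number of parts equal to $1$.

For $1\leq k\leq w$, choose $T\in(w,w+h]$ with $T\equiv k\pmod h$, and choose $\mu\in X_T$ which does not have $k$ as a partial sum. Add $x_k=x(T,\mu)$ to $\cX$. Also add $x(w,(1^w))$, which avoids precisely the totally singular types of dimension greater than $w$. Now (1) holds. Discard the totally singular types of the following dimensions:
\begin{itemize}
\item the multiples of $h$, and the integers greater than $w$;
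\item the elements of the sets $B_T$;
\item the numbers $i_\mu$ and $T-i_\mu$ attached to those $x_k$ for which $k\in B_T$.
\end{itemize}
If $k\notin B_T$, then $\{k,T-k\}=\{i_\mu,T-i_\mu\}$, and $T-k$ has been discarded. So, in every case, $x_k$ avoids no remaining totally singular type other than that of dimension $k$.

It remains to see that the new elements avoid few non-degenerate types altogether. Discard those of dimension at most $4h+1$; this bounds $\dim Z$. Given $T$ and a type of larger dimension $j$, let $Z_1,Z_2,Z_3\leq Z$ be the three subspaces in its Witt class. The type is not avoided if one of the three numbers $(j-\dim Z_a)/2$ is a partial sum of $\mu$. One of them differs from $i_\mu$ and $T-i_\mu$, so we need only discard the type when one of them lies in $B_T$. This costs $O(\log n)$ types for each of the $h+1$ values of $T$, and the proposition follows.\qed

\begin{proof}[Proof of the lower bound in Theorem~\ref{t: main}]
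We add the following elements to the set $\cX$ just constructed.
\begin{itemize}
\item For $r=1$ and for each prime $r\mid f'$, an element $y_r$ of kind (E1), with a hyperbolic block given by a Singer element of $\SL_5(F_r)$.
\item The analogous element $y'$ for $\SL_4(F_1)$, and an element $z$ of kind (E2).
\item If $V$ has a form, an element $z'$ of kind (E1) with an elliptic block.
\item If $V$ is symplectic and $q$ is even, two elements (E4), with one and with two elliptic blocks.
\item If $G\ne S$, an element which is trivial on a hyperplane (non-degenerate in the unitary case), is diagonalizable, and generates $G/S$. It can be written over $F_1$, since $(q\mp1)/(q_0\mp1)$ is prime to $n$.
\end{itemize}
Together they avoid $O(1)$ types, which we remove from $\cR$. We claim that no maximal subgroup $M$ of $G$ contains conjugates of all the elements of $\cX$. Certainly such an $M$ cannot contain $S$. We run through the Aschbacher classes \cite[Theorem 1.2.1]{KL}.

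{\bf Class $\cC_1$.} Use Proposition~\ref{p: types}(1). In the linear case, an element fixes a $k$-space if and only if it fixes an $(n-k)$-space. For orthogonal groups with $q$ even, the stabilizer of a non-singular line is excluded by (E4).

{\bf Class $\cC_2$.} If $z$ permutes the summands of $V=V_1\oplus\dots\oplus V_t$, then some power $z^m$ with $\log m=O(\sqrt{n\log n})$ fixes them all. Its eigenvalues on $U$ still satisfy \eqref{e: singer}. So $U$ is a composition factor of multiplicity one, and lies in some $V_j$. If $V_j$ is non-degenerate, it contains $U^*$ as well. In that case, and in the linear case, $\dim V_j>n/2$, which is absurd. The remaining possibility is a pair of totally singular summands. But $z'$ has odd order and a self-dual composition factor of multiplicity one, so it preserves no such pair.

{\bf Class $\cC_3$.} Let the field extension have prime degree $b$. The elements $y_1$ and $y'$ have fixed spaces of dimension greater than $n/2$, so they are linear over the extension. They have composition factors of multiplicity one and of dimensions $5$ and $4$. Hence $b$ divides both numbers, a contradiction.

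{\bf Class $\cC_4$.} Suppose that $y_1=g_1\otimes g_2$, where $g_1$ acts on the factor of smaller dimension. As the fixed space of $y_1$ has codimension at most $10$, $g_1$ is scalar. Then $y_1$ has no simple eigenvalue, which is false.

{\bf Class $\cC_5$.} A maximal subfield $K$ of $F$ fails to contain $F_r$ for some $r$ as above. Suppose that a scalar multiple of $y_r$ is conjugate into $\GL_n(K)$. The multiplicity of the eigenvalue $1$ forces the scalar to lie in $K$, so the eigenvalues of $y_r$ are permuted by the Galois group over $K$. By \eqref{e: singer}, $\lambda$ has more than five conjugates over $K$, but only five of them are eigenvalues.

{\bf Classes $\cC_6$, $\cC_7$ and $\cS$.} In these groups, the eigenspaces of a non-scalar element have codimension at least a constant multiple of $\sqrt n$, unless $V$ is a fully deleted permutation module; see \cite[Theorem 4]{HLS} and \cite[Theorem 7.1]{GS}. So $y_1$ excludes all but that case. There, an element with an eigenvalue of order $m$ has at least $m-1$ distinct eigenvalues. However, $y_1$ has at most $11$, and $\lambda$ has order at least $31$.

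{\bf Class $\cC_8$.} In the linear case, \eqref{e: singer} and the multiplicity of the eigenvalue $1$ show that $y_1$ is not a similarity of a non-degenerate form. In the symplectic case with $q$ even, an element (E4) has no non-zero fixed vector, so it preserves a unique quadratic form with the given polarization. Our two elements give forms of opposite types.

This proves the claim. An element avoiding a type in $\cR$ is indispensable, since $G$ is transitive on the subspaces of that type. For a prime $r\mid f'$ the element $y_r$ is indispensable too, since all the others are written over the subfield of index $r$ in $F$. Lemma~\ref{l: basic}(c) now gives $m_I(G)\geq|\cR|+\omega(f')$, and $\omega(f')\geq\omega(f)-O(n/\log n)$.
\end{proof}

\section{The upper bound}\label{s: upper}

The main ingredient is the following count. As usual, $L(\lambda)$ is the irreducible module of highest weight $\lambda$.

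\begin{lemma}\label{l: weights}
Uniformly in $p$, there are $o(n)$ pairs consisting of a simply connected simple algebraic group in characteristic $p$ and a restricted weight $\lambda$ with $\dim L(\lambda)=n$.
\end{lemma}

\begin{proof}
Let $r$ be the rank and $W$ the Weyl group. Write $\lambda=\sum a_i\omega_i$ and $a=\sum a_i$. Apart from $O(1)$ natural modules, we have $r=O(\sqrt n)$ \cite[Proposition 5.4.11]{KL}.

Suppose that $p$ is odd, and that $p>3$ in type $G_2$. By Premet's theorem \cite{Pre}, the weights of $L(\lambda)$ are then all the points of the convex hull of $W\lambda$ which are congruent to $\lambda$ modulo the root lattice. In particular, they include the sumset of the $a$ orbits $W\omega_i$, taken with multiplicities $a_i$. Each orbit spans $\mathbf R^r$ affinely. So the span of the functions $e^{\langle\mu,x\rangle}$, for $\mu\in W\omega_i$, realizes every $1$-jet at $x=0$. The product of $a$ such spaces realizes every $a$-jet. Hence
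\begin{equation}\label{e: simplex}
\binom{a+r}r\leq n,\qquad\text{and so}\qquad a\leq rh,\quad\text{where }h=n^{1/r}.
\end{equation}
Fix a large integer $R$, and let $\delta>0$ be a small absolute constant.

\emph{Suppose that $r\leq R$.} Primes bounded in terms of $R$ contribute $O_R(1)$, so let $p$ be large. The restricted weights lie in the upper closures of $O_R(1)$ alcoves. By the translation principle \cite[II.7.15, II.7.17]{Jan}, on each upper closure $\dim L(\lambda)$ is a polynomial $P(\lambda)$ of degree $O_R(1)$. Moreover, $P$ vanishes at the weights on a lower wall, and such weights exist \cite[II.6.3]{Jan}. So $P-n$ is not the zero polynomial. By \eqref{e: simplex}, we get $O_R(h^{r-1})=O_R(n^{1-1/R})$ solutions.

\emph{Suppose that $R<r\leq\delta\log n$.} The group is classical. For $p=2$ there are only $2^r$ weights, so let $p$ be odd. Let $b$ be the sum of the $a_i$ with $r/5\leq i\leq4r/5$; there are $r'\geq r/2$ such indices. Use the standard coordinates and the supremum norm on the span of the roots. For these $i$, the convex hull of $W\omega_i$ contains the ball of radius $1/6$ about $0$. So the convex hull of $W\lambda$ contains the ball of radius $b/6$.

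Every coset of the root lattice in the weight lattice has a point of norm at most $1$. The root lattice has at least $(c+1)^r/(r+1)$ points of norm at most $c$, for each integer $c\geq0$. (In type $A$, take the points of $\{0,\dots,c\}^{r+1}$ with the most frequent coordinate sum, and subtract one of them.) Thus $\lfloor b/6\rfloor^r\leq(r+1)n$, and $b=O(h)$. The number of weights $\lambda$ is therefore at most
\[
\binom{\lfloor rh\rfloor+r-r'}{r-r'}\binom{O(h)+r'}{r'}\leq 2^{O(r)}h^{r-r'}\max(1,h/r)^{r'}\leq2^{O(r)}\bigl(n^{1/2}+nr^{-r/2}\bigr).
\]
For small $\delta$, the sum over $r$ is at most $O(n^{3/4})+\varepsilon_Rn$, where $\varepsilon_R\to0$ as $R\to\infty$.

\emph{Suppose that $r>\delta\log n$.} Let $z$ be the number of non-zero $a_i$. Since $(z-1)!\leq|W\lambda|\leq n$, we have $z=o(\log n)$. If $a_i\neq0$ then $|W\omega_i|\leq n$, which leaves $O(\log n)$ possible indices. Also $a=O(\log n)$, by \eqref{e: simplex} if $p$ is odd and because $a=z$ if $p=2$. So there are $n^{o(1)}$ choices for the support of $\lambda$, and $n^{o(1)}$ for its coefficients. Summing over $r$ gives $n^{1/2+o(1)}$.

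Since $R$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p: upper}]
Each subgroup in question is the normalizer in $A$ of a subgroup of $S$, and an $\widehat S$-class of subgroups splits into at most $d$ classes under $\widehat S\cap A$. For the geometric classes we use \cite[Chapters 3 and 4]{KL}.
\begin{enumerate}
\item {\bf Geometric subgroups outside $\cC_1\cup\cC_5$}: Up to $\widehat S$-conjugacy there are $O(1)$ for each divisor of $n$. This gives $dn^{o(1)}$ classes.

\item {\bf Subfield subgroups}: Each prime $r\leq n$ gives $O(d)$ classes. A prime $r>n$ dividing $f$ gives a single class, since $r$ is odd and $(q\mp1)/(q^{1/r}\mp1)$ is prime to $n$; see \cite[\S4.5]{KL}. The total is $\omega(f)+O(dn/\log n)$.
\end{enumerate}
Now let $M\in\cS$ have socle $T$. The $\widehat S$-class of $T$ is determined by the absolutely irreducible module $V$ for its covering group, up to automorphisms of that group. Sporadic groups do not occur for large $n$.
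\begin{enumerate}\setcounter{enumi}{2}
\item {\bf Alternating groups $T=A_m$}: Apart from the fully deleted permutation module, $m=O(\sqrt n)$ \cite{Jam}. For faithful modules of $2.A_m$ we have $m=O(\log n)$ \cite[\S5.3]{KL}, so there are $n^{o(1)}$ of these. By \cite[Theorem 5.1]{GLT}, an irreducible $S_m$-module $D^\lambda$ has dimension at least $2^{(m-k)/2}$, where $k$ is the larger of the first parts of $\lambda$ and its Mullineux conjugate. There are $n^{o(1)}$ partitions of size $O(\log n)$, so each $m$ gives $n^{o(1)}$ modules. The total is $n^{1/2+o(1)}$.

\item {\bf Lie type in characteristic $p$}: Apply Steinberg's tensor product theorem. If there are $k\geq2$ non-trivial factors, then maximality forces $T$ to be a classical group over an extension of degree $k$, acting on the tensor product of the Galois conjugates of its natural module \cite{Sei}. (Indeed, $M$ normalizes the group of rational points of the product of the classical groups on the factors, and the socle of this group must be $T$.) This leaves $O(\log n)$ possibilities. Otherwise $V$ is a twist of a restricted module. For each pair in Lemma~\ref{l: weights} there are $O(1)$ possibilities for $T$, since $F$ is the field of definition of $V$ \cite[5.4.6, 5.4.7]{KL}. The total is $o(n)$.

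\item {\bf Lie type in another characteristic}: Let $T$ have untwisted rank $k$ and field parameter $s$, where $s^2$ is the field size for Suzuki and Ree groups. By \cite{LaS,GT,HM,GMST}, one of the following holds:
\begin{enumerate}
\item $k\geq2$, $T$ is linear, unitary or symplectic, and $V$ is a Weil module;
\item $s^{5k/4}=O(n)$;
\item $T=\PSL_2(s)$ and $s=O(n)$.
\end{enumerate}
In case (a), $k=O(\log n)$. For each $k$ the dimension leaves $O(1)$ values of $s$, each with $O(s)=O(\sqrt n)$ Weil modules. In case (b), $M$ has $O(s^k)=O(n^{4/5})$ conjugacy classes \cite[Corollary 1.2]{FG}. In case (c), $M\cap\PGL_2(s)$ has $s^{o(1)}$ classes of cyclic subgroups. By Shintani descent, the rest of $M$ consists of $O(\sqrt s\log s)$ conjugacy classes.
\end{enumerate}
If a subgroup as in (5)(b) or (5)(c) belongs to the family, then the whole family has size $O(n^{4/5})$, by Lemma~\ref{l: basic}(b). Otherwise we add up the counts above.
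\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t: main}]
At most $\log n$ maximal subgroups of $G$ contain $S$. The subgroups in $\cC_1$ are accounted for by the $\kappa n+O(1)$ types, with $O(1)$ exceptions. Here we use that, in the linear case, the stabilizers of a $k$-space and an $(n-k)$-space meet the same classes. Now apply Lemma~\ref{l: basic} and Proposition~\ref{p: upper}.
\end{proof}

\section{Comparison with ordinary generation}\label{s: compare}

We first show that few isometries are needed to achieve irreducibility. In prime dimension, chains of irreducible subgroups are short, and Corollary~\ref{c: main} will follow.

\begin{lemma}\label{l: irreducible}
Let $V$ be an $n$-dimensional space over an algebraically closed field, with a non-degenerate symmetric bilinear form. Any finite irreducible set $X$ of isometries of $V$ has an irreducible subset of size at most $4n/3+\log n+3$.
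\end{lemma}

\begin{proof}
We enlarge a subset $Y\subseteq X$, keeping track of a composition factor $L$ of the $\langle Y\rangle$-module $V$. Put $m=\dim L$. A module is \emph{$L$-free} if its restriction to $\langle Y\rangle$ has no composition factor isomorphic to $L$.

Start with $Y$ empty and $L$ trivial. Suppose that, for some $g\in X$, two non-isomorphic one-dimensional composition factors for $\langle Y,g\rangle$ restrict to $L$. Then add $g$ to $Y$, and replace $L$ by the one of smaller multiplicity. This can be done at most $\log n$ times, and we continue until it is no longer possible.

{\bf Claim.} If $m<n$, then we can pass to a larger set $Y$, with a composition factor of some dimension $m'>m$, by adding at most $m'-m+1$ elements.

Choose a minimal set $Z$, with $Y\subseteq Z\subseteq X$, for which $V$ has a $\langle Z\rangle$-composition factor $W$ that is not $L$-free and has dimension $m'>m$. Let $\rho$ be the multiplicity of $L$ in $W$. We add elements of $Z$ one at a time. As long as the largest $L$-free submodule of $W$ is non-zero, we add an element which moves it. After at most $m'-\rho m$ steps it is zero.

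Now every $m$-dimensional submodule of $W$ is irreducible. Their sum has homogeneous components of lengths $\rho_1,\rho_2,\dots$, where $\sum\rho_j\leq\rho$. Adding an element which moves one of these submodules decreases $\sum(2\rho_j-1)$. So after at most $2\rho-1$ further steps none is left. If $m=1$ there is only one component, by our preparation, and $\rho$ steps suffice. A minimal submodule now has dimension greater than $m$ and is not $L$-free, so we have used all of $Z$. Thus $|Z\setminus Y|\leq m'$ if $m=1$, and otherwise
\[
|Z\setminus Y|\leq m'-\rho m+2\rho-1\leq m'-m+1.
\]
This proves the claim.

Apply the claim until $m>n/3$. This takes at most $n/3$ rounds, so
\begin{equation}\label{e: Y}
|Y|\leq m+n/3+\log n.
\end{equation}
As $V$ is self-dual, it has a non-zero $L$-free quotient if and only if it has a non-zero $L^*$-free submodule. There are three cases.
\begin{enumerate}
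\item $L\cong L^*$ has multiplicity one. After adding at most $n-m$ elements, there is no non-zero $L$-free submodule or quotient. So $V$ is irreducible.
\item $L\not\cong L^*$. Both have multiplicity one, and $V$ has length at most $n-2m+2$. With at most $2(n-2m+1)$ elements we remove the non-zero $L$-free and $L^*$-free submodules. Again $V$ is irreducible.
\item $L\cong L^*$ has multiplicity two. With at most $n-2m$ elements we remove the non-zero $L$-free submodules and quotients. If the socle is then irreducible, each element moving it enlarges it, and $n-2m+1$ more elements suffice. Otherwise the socle contains both copies of $L$. Then $V$ is semisimple of length two, and three more elements suffice.
\end{enumerate}
In each case, \eqref{e: Y} and $m>n/3$ give the stated bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c: main}]
In view of Theorem~\ref{t: main}, it suffices to show that $m(G)\leq4n/3+O(n/\log n)$. Apply Lemma~\ref{l: irreducible} to a minimal generating set, and then add the remaining generators one at a time. We obtain a strictly increasing chain of absolutely irreducible subgroups. We show that any such chain has length $O(n/\log n)$. As $n$ is prime, each member is monomial or primitive over $\overline{\F}_p$.

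The monomial members form an initial segment, and they all permute transitively the lines preserved by the largest of them. If the diagonal subgroup of that group is non-trivial, then it is non-scalar and has $n$ distinct characters on the lines. These are permuted transitively and are closed under inversion. As $n$ is odd, they all have order two. So the diagonal subgroups in the chain are submodules of $\F_2^n$ for a fixed $n$-cycle. This module has length at most $1+n/\log n$, since the order of $2$ modulo $n$ exceeds $\log n$. The images in $S_n$ form a chain of length $O(\log^2n)$, because a transitive group of prime degree not containing $A_n$ has order $n^{O(\log n)}$ \cite{Mar}.

In a primitive member, every non-trivial normal subgroup is non-scalar and homogeneous, hence irreducible. Since $n$ is prime, the member is almost simple with irreducible socle $T$. The socles increase along the chain. So there are at most $\sum_T(1+\log|\Out T|)$ primitive members, where $T$ runs over the possible isomorphism types. We use the bounds recalled in \S\ref{s: upper}. The groups $\PSL_2(s)$ with $s\neq p$ prime have $s=O(n)$, and contribute $O(n/\log n)$. In characteristic $p$, the module is a twist of a restricted one, so $T$ is defined over $\F_p$. Hence there are $O(\sqrt n)$ other possibilities for $T$, each contributing $O(\log n)$.
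\end{proof}

\section{Arbitrary finite groups}\label{s: general}

For a finite simple group $S$, abelian or not, put $w(S)=m$ if $S\cong A_m$ with $m\geq5$, and $w(S)=\log|S|$ otherwise. Let $w(G)$ be the sum of $w(S)$ over the composition factors of $G$. Then $w(G)\leq\log|G|$.

If $G\leq S_n$ has $k$ orbits, then $w(G)\leq4(n-k)$. For primitive groups this follows from the bound $|G|\leq4^n$ when $G\not\geq A_n$ \cite{PS}. The general case follows by induction, using the image and kernel of the action on an orbit or on a block system. So Theorem~\ref{t: general} is a consequence of the next result.

\begin{proposition}
For every finite group $G$ we have $\iota(G)=O(w(G))$.
\end{proposition}

\begin{proof}
First let $A$ be almost simple with socle $S$. An independent family of core-free maximal subgroups of $A$ has size $O(w(S))$. For alternating groups this follows from \cite{LiS}. For bounded Lie rank there are $O(1+\log\log q)$ classes of maximal subgroups \cite[Theorem 1.3]{LMS}. For classical groups of large dimension, $\cC_1$ has $O(n)$ classes and $d\leq n$, so Proposition~\ref{p: upper} gives $O(n^2)+\omega(f)=O(\log|S|)$. Note also that $|\Out S|=O(w(S))$.

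Now take an independent family in $G$. We sort its members $M$ according to the socle of the primitive group $G/\mathrm{core}(M)$.

{\bf Abelian socle.} Fix a chief factor $V$, and put $E=\mathrm{End}_G(V)$. A subgroup $M$ with socle isomorphic to $V$ is a point stabilizer in an affine action $v\mapsto gv+\delta(g)$, where $\delta$ is a cocycle. An element $x$ has a conjugate in $M$ if and only if $\delta(x)\in(x-1)V$. This is an $E$-linear condition on $[\delta]\in H^1(G,V)$. So independent subgroups give linearly independent cohomology classes.

Suppose that $V$ occurs $k$ times in a chief series. The inflation--restriction sequence and the bound $|H^1(G/C_G(V),V)|<|V|$ of \cite{AG} give
\[
\dim_EH^1(G,V)\leq k+\dim_EV-1\leq k\dim_EV.
\]
Summing over $V$, we get at most $w(G)$ subgroups.

\vspace{3pt}
Let $\mathcal K$ be the set of normal subgroups $K$ such that $G/K$ has a unique minimal normal subgroup, and this subgroup is non-abelian, say $S^t$. These $K$ are the centralizers of the non-abelian factors of a fixed chief series. It is therefore enough to charge $O(t\,w(S))$ of the remaining subgroups to each $K$.

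{\bf One non-abelian minimal normal subgroup.} Here the core of $M$ lies in $\mathcal K$. Factor it out, and write $N=S_1\times\dots\times S_t$ for the socle. Let $A$ be the almost simple group induced on $S_1$ by its normalizer. We use the description of maximal subgroups in \cite{AS,Kov}. There are three possibilities for the projection of $M\cap N$ to $S_1$.
\begin{enumerate}
\item \emph{It is proper and non-trivial.} Fix an embedding $G\leq A\wr\mathrm{Sym}(t)$. Then $M$ is conjugate to $G\cap(B\wr\mathrm{Sym}(t))$, for a core-free maximal subgroup $B$ of $A$. An element has a conjugate in $M$ if and only if all its cycle products have conjugates in $B$. So the corresponding subgroups $B$ are independent, and there are $O(w(S))$ of them.
\item \emph{It is $S_1$.} Then $M\cap N$ is a product of diagonals over a system of minimal blocks. It links $S_1$ to some $S_j$ by an isomorphism. The index $j$ and this isomorphism, modulo inner automorphisms, determine $M\cap N$ up to $N$-conjugacy. As $M=N_G(M\cap N)$, there are at most $t|\Out S|$ classes.
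\item \emph{It is trivial.} The class of $M$ is determined by the $S$-class of a homomorphism from $N_G(S_1)/N$ onto $A$. Its kernel is the centralizer of a non-abelian chief factor. The group $N_G(S_1)/N$ is an extension of a soluble group by a permutation group of degree $t$, so it has fewer than $t$ non-abelian composition factors. Again there are at most $t|\Out S|$ classes.
\end{enumerate}

{\bf Two minimal normal subgroups.} Define a groupoid with object set $\mathcal K$. Its arrows $K\to K'$ are the isomorphisms $\theta\colon G/K\to G/K'$ such that $\theta(gK)\in(gK')\soc(G/K')$ for all $g$, taken modulo conjugation by $\soc(G/K')$. The vertex group at $K$ embeds in the centralizer in $\Out(S^t)$ of a subgroup which is transitive on the factors. So it has order at most $t|\Out S|$.

In the primitive quotient, $M$ complements both minimal normal subgroups. Their preimages $K,K'$ lie in $\mathcal K$, and $M=\{g:\theta(gK)=gK'\}$ for an arrow $\theta$. An element $x$ has a conjugate in $M$ if and only if $\theta(xK)$ and $xK'$ are conjugate under $\soc(G/K')$. For fixed $x$, the arrows with this property form a subgroupoid. Hence the arrows of an independent family, added one at a time, generate a strictly increasing chain of subgroupoids. Each step merges two components or enlarges a vertex group. So the number of steps is at most
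\[
\sum_{K\in\mathcal K}\bigl(1+\log(t|\Out S|)\bigr)=O(w(G)).\qedhere
\]
\end{proof}

\end{document}
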